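\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Precoloring extension in planar near-Eulerian-triangulations via Kempe changes and cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dvořák, Moore, Seifrtová and Šámal proved that 4-precoloring extension from an outer face of bounded length
can be decided in linear time in planar near-Eulerian-triangulations, provided that the precolored vertices have odd degree
and receive only three colors, or that there are at most five of them. Their proof uses homomorphisms to the triangular grid
and the theory of 3-coloring triangle-free graphs on surfaces. We give a short self-contained proof
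based on a Kempe change and Menger's theorem. Our algorithm also finds the extension in linear time.
\end{abstract}

\section{Introduction}

All colorings in this paper are proper, and all graphs except for duals and auxiliary networks are simple.
A \emph{planar near-Eulerian-triangulation} is a plane graph in which every internal face is a triangle
and every vertex off the outer face has even degree. We ask how hard it is to decide whether
a coloring of the outer face of such a graph extends to a 4-coloring.

The question comes from the problem of testing 4-colorability on a fixed surface.
Dvořák, Moore, Seifrtová and Šámal~\cite{dmss} proposed to approach this problem through Eulerian triangulations,
in the way that 3-coloring of triangle-free graphs is approached through quadrangulations.
Cutting the surface then leads to disks with precolored boundary, which are the subject of their main result.

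\begin{theorem}[\cite{dmss}]\label{thm-odd}
Let $\ell$ be a fixed integer. Given
\begin{itemize}
\item a planar near-Eulerian-triangulation $G$ whose outer face is bounded by a cycle $C$ with at most $\ell$ vertices,
each of odd degree in $G$, and
\item a coloring $\varphi$ of $C$ by at most three colors,
\end{itemize}
one can decide in linear time whether some 4-coloring of $G$ extends $\varphi$.
\end{theorem}

For short cycles, they removed the restrictions on degrees and colors.

\begin{theorem}[\cite{dmss}]\label{thm-five}
Given
\begin{itemize}
\item a planar near-Eulerian-triangulation $G$ whose outer face is bounded by a cycle $C$ with at most five vertices, and
\item a 4-coloring $\varphi$ of $C$,
\end{itemize}
one can decide in linear time whether some 4-coloring of $G$ extends $\varphi$.
\end{theorem}

The original proof has two parts.
\begin{itemize}
\item[(A)] A 4-coloring of $G$ is lifted to a homomorphism to the infinite triangular grid, and the grid is retracted
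onto a hexagon. This reduces the problem to 3-precoloring extension in a bipartite plane graph.
\item[(B)] The latter problem is solved by the algorithm of Dvořák, Král' and Thomas~\cite{dkt7}, the last paper in a series of seven.
Even for the disk, this algorithm relies on their bound on the face sizes of critical triangle-free graphs~\cite{dkt4}
and on their algorithms and data structures for quadrangulations~\cite{dkt6}.
\end{itemize}
We simplify both parts. A single Kempe change in an extremal coloring replaces (A). In place of (B),
we prove the following statement directly, using only basic facts about flows and cuts.

\begin{theorem}\label{thm-bip}
Let $\ell$ be a fixed integer. Given
\begin{itemize}
\item a connected bipartite plane graph $H$ whose outer face is bounded by a cycle $C$ with at most $\ell$ vertices, and
\item a 3-coloring $\varphi$ of $C$,
\end{itemize}
one can in linear time find a 3-coloring of $H$ extending $\varphi$ or decide that there is none.
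\end{theorem}

As a consequence, the colorings in Theorems~\ref{thm-odd} and~\ref{thm-five} can also be found in linear time.
The algorithm of~\cite{dkt7} is of course far more general, but it needs quadratic time to output a coloring.

Let us indicate where our ideas come from. The Kempe change is the one Fisk~\cite{fisk} used to show that all 4-colorings of an
Eulerian plane triangulation are Kempe equivalent; see Feghali~\cite{feghali} for another restricted form of this argument.
What we add is that it can be made to preserve the neighborhood of a chosen vertex.
Precoloring extension was treated as a flow problem with sources and sinks in faces by Dvořák and Lidický~\cite{dl}.
The idea that a few well-separated faces make every precoloring extend appears in~\cite[Section~3]{dkt7},
where it is derived from the bound on critical graphs. We derive a version of it from Menger's theorem,
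and we look for the faces using the important cuts of Marx~\cite{marx}.

The paper is organized as follows. In Section~\ref{sec-kempe}, we reduce Theorem~\ref{thm-odd} to Theorem~\ref{thm-bip},
which we prove in Section~\ref{sec-flows}. In Section~\ref{sec-aligned}, we deduce Theorem~\ref{thm-five},
together with the common generalization of Theorems~\ref{thm-odd} and~\ref{thm-five} given in~\cite{dmss}.

\section{Kempe changes}\label{sec-kempe}

Let $G$ be a planar near-Eulerian-triangulation with the outer face bounded by a cycle. It is a classical fact, going back to
Heawood~\cite{heawood}, that $G$ has a 3-coloring $\psi:V(G)\to\mathbb{Z}_3$. Indeed, the internal faces can be painted black and white
so that faces sharing an edge differ, and we let $\psi$ increase by one clockwise around the black faces and
counterclockwise around the white ones. This takes linear time, and $\psi$ is unique up to a permutation of its values.
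As in~\cite{dmss}, we call $\psi(v)$ the \emph{hue} of $v$. Our 4-colorings use the \emph{colors} $0$, $1$, $2$, $3$.

The \emph{tips} of an edge of a plane triangulation are the third vertices of the two faces incident with it.
Following Fisk, we call an edge \emph{nonsingular} in a 4-coloring if its tips have different colors.

\begin{lemma}\label{lemma-kempe}
Let $T$ be an Eulerian plane triangulation with at least four vertices, let $z\in V(T)$, and let $U$ be the set of vertices
with the same hue as $z$. For every 4-coloring $\alpha$ of $T$ with $\alpha(z)=0$, there exists a 4-coloring $\beta$ of $T$
that agrees with $\alpha$ on $z$ and its neighbors and satisfies $\beta^{-1}(0)=U$.
\end{lemma}
\begin{proof}
Among the 4-colorings that agree with $\alpha$ on $z$ and its neighbors, let $\beta$ have the fewest nonsingular edges.
We claim that every nonsingular edge has an end of color $0$. Otherwise, we can assume that the subgraph $N$ formed by the
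nonsingular edges with ends colored $1$ and $2$ is non-empty.

Let $u$ be a vertex of color $1$. Its neighbors form a cycle $L$ of even length colored by $0$, $2$ and $3$.
An even number of edges of $L$ have an end of color $3$, and thus an even number of them join colors $0$ and $2$.
A neighbor $v$ of $u$ of color $2$ is incident with one edge of the latter kind if $uv$ is nonsingular, and with none or two otherwise.
Hence $u$ has even degree in $N$. By symmetry, so do the vertices of color $2$, and thus $N$ contains a cycle $K$.

Since $z$ has color $0$, it is not on $K$. Exchange the colors $0$ and $3$ on the side of $K$ not containing $z$.
This gives a 4-coloring that is unchanged on $z$ and its neighbors. Each edge of $K$ had tips colored $0$ and $3$,
one on each side, and so it is no longer nonsingular. Both faces at any other edge lie on the same side of $K$,
and so its status does not change. This contradicts the choice of $\beta$ and proves the claim.

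By the claim, if one tip of an edge has color $0$, then so does the other. The two tips also have the same hue, and each face
has exactly one vertex in $U$. Starting from a face at $z$ and crossing one edge at a time, we conclude that all
vertices of $U$ have color $0$. Every other vertex has a neighbor in $U$, and thus a non-zero color.
\end{proof}

\begin{corollary}\label{cor-reduce}
Let $G$, $C$ and $\varphi$ be as in Theorem~\ref{thm-odd}, where $\varphi$ does not use the color $0$.
Then some hue is missing on $C$, and if $U$ is the set of vertices of this hue, then $\varphi$ extends to a 4-coloring of $G$
if and only if it extends to a coloring of $G-U$ by $1$, $2$ and $3$.
\end{corollary}
\begin{proof}
Add to the outer face a vertex $z$ of color $0$ adjacent to all vertices of $C$. In the resulting triangulation, all vertices
other than $z$ have even degree, and hence so does $z$. The hue of $z$ is missing on $C$, and Lemma~\ref{lemma-kempe}
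gives the forward implication. For the converse, give the color $0$ to the independent set $U$.
\end{proof}

The graph $G-U$ is bipartite and its outer face is bounded by $C$. It is also connected, since a path through a vertex of $U$
can be rerouted along the cycle formed by the neighbors of that vertex. Thus, Theorem~\ref{thm-odd} follows from Theorem~\ref{thm-bip}.

\section{Flows and cuts in the dual}\label{sec-flows}

Let $H$, $C$, $\varphi$ and $\ell$ be as in Theorem~\ref{thm-bip}, with the three colors taken from $\mathbb{Z}_3$.
Let $D$ be the dual of $H$ and let $r\in V(D)$ be the outer face. Note that $D$ is connected and all its degrees are even.
The \emph{excess} of a vertex in an orientation of $D$ is its indegree minus its outdegree.

A 3-coloring of $H$ orients $D$: we direct each edge so that the color on its right is greater by one than the color on its left.
In particular, $\varphi$ prescribes the directions of the edges at $r$. An orientation is \emph{valid} if it has these directions
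and the excess of every vertex other than $r$ is divisible by three, or equivalently by six. The latter condition says that the
changes of color sum to zero around each internal face. Hence valid orientations correspond exactly to the extensions of $\varphi$
(this is the duality of Tutte~\cite{tutte}), and we can pass between the two in linear time.
Once the excesses are known, finding the orientation is a flow problem. Our plan is to compute a set of bounded size
outside of which the excesses can be assumed to be zero.

For a set $X$ of vertices, let $d(X)$ be the number of edges with exactly one end in $X$; in $D$, this number is always even.
We call $X$ \emph{connected} if it is non-empty and induces a connected subgraph. To \emph{reorient} $X$ means to redirect
some edges of $D[X]$, which does not affect the excesses outside of $X$.
Suppose that $r\notin X$ and that the edges with exactly one end in $X$ are directed. For $Y\subseteq X$, let
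\begin{itemize}
\item $p(Y)$ be the number of edges directed from $V(D)\setminus X$ to $Y$,
\item $q(Y)$ be the number of edges directed from $Y$ to $V(D)\setminus X$, and
\item $e(Y)$ be the number of edges between $Y$ and $X\setminus Y$.
\end{itemize}
Thus $d(Y)=p(Y)+q(Y)+e(Y)$. For a function $b$ on $X$, we write $b(Y)=\sum_{v\in Y}b(v)$.
The following is a form of the orientation theorem of Hakimi~\cite{hakimi}.

\begin{lemma}\label{lemma-flow}
Let $b:X\to 2\mathbb{Z}$ satisfy $b(X)=p(X)-q(X)$. Then $D[X]$ can be oriented so that each $v\in X$ has excess $b(v)$
if and only if no connected set $Y\subseteq X$ satisfies
\begin{equation}\label{eq-cut}
p(Y)+e(Y)<q(Y)+b(Y).
\end{equation}
If $d(X)$ and $\sum_{v\in X}|b(v)|$ are bounded, then we can test this and find the orientation in linear time.
\end{lemma}
\begin{proof}
The excesses in $Y$ sum to at most $p(Y)+e(Y)-q(Y)$, and so the condition is necessary.

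Add new vertices $s$ and $t$ to $D[X]$. Attach the edges entering $X$ to $s$ and those leaving $X$ to $t$.
Join each $v\in X$ by $|b(v)|$ extra edges to $s$ if $b(v)<0$ and to $t$ if $b(v)>0$. Then $s$ and $t$ have the same degree $k$,
and the other degrees are even. If there are $k$ edge-disjoint paths from $s$ to $t$, then direct them towards $t$.
The remaining edges decompose into cycles, which we direct cyclically. Deleting the extra edges gives the required orientation.
The paths are found by at most $k$ searches for an augmenting path.

Otherwise, by Menger's theorem, there is a set $Y\subseteq X$ such that fewer than $k$ edges have exactly one end in $Y\cup\{t\}$.
The number of these edges is $k+p(Y)+e(Y)-q(Y)-b(Y)$, and thus $Y$ satisfies~\eqref{eq-cut}.
All terms of~\eqref{eq-cut} are additive over the components of $D[Y]$, and so one of the components satisfies it as well.
\end{proof}

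Let us first dispose of the faces inside 4-cycles. An internal face of $H$, viewed as a vertex of $D$, is \emph{exposed}
if it does not lie inside any 4-cycle of $H$. A non-empty cut in $D$ with fewer than six edges is dual to a union of edge-disjoint cycles of
the bipartite graph $H$, and thus to a 4-cycle. Hence, \emph{if $Y\subseteq V(D)\setminus\{r\}$ contains an exposed vertex, then $d(Y)\ge 6$}.

\begin{observation}\label{obs-four}
Let $X$ be the set of faces inside a 4-cycle of $H$. In any valid orientation, $X$ can be reoriented so that all its vertices have excess zero.
\end{observation}
\begin{proof}
Since $d(X)=4$ and $p(X)-q(X)$ is divisible by six, $p(X)=q(X)=2$. Apply Lemma~\ref{lemma-flow} with $b=0$.
If $Y$ satisfies~\eqref{eq-cut}, then $q(Y)-p(Y)-e(Y)$ is positive and even, and so $p(Y)=e(Y)=0$.
As $X$ is connected, this gives $Y=X$, contradicting $p(X)=2$.
\end{proof}

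We now come to the key step. Let $X\subseteq V(D)\setminus\{r\}$, and let $\partial X$ be the set of vertices of $X$ with a neighbor outside of $X$.
A set $Y\subseteq X$ is \emph{$X$-small} if it is connected and $d(Y)<d(X)$.
A sequence $v_1,\ldots,v_\ell$ of exposed vertices of $X$, not necessarily distinct, is \emph{scattered in $X$} if for each $i$,
every $X$-small set containing $v_i$ is disjoint from $\partial X\cup\{v_1,\ldots,v_{i-1}\}$.

\begin{lemma}\label{lemma-scattered}
Suppose that $d(X)\le\ell$ and that $v_1,\ldots,v_\ell$ is scattered in $X$. In any valid orientation, $X$ can be reoriented so that
the orientation stays valid, the excesses of $v_1,\ldots,v_\ell$ are at most $\ell$ in absolute value, and all other vertices of $X$ have excess zero.
\end{lemma}
\begin{proof}
We have $p(X)-q(X)=6m$ for an integer $m$ with $|6m|\le \ell$, and by symmetry we can assume that $m\ge 0$.
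Let $b(v)$ be six times the number of indices $i\le m$ such that $v_i=v$. By Lemma~\ref{lemma-flow},
it suffices to show that no connected set $Y\subseteq X$ satisfies~\eqref{eq-cut}. Such a set is $X$-small, since
$$d(Y)=p(Y)+q(Y)+e(Y)<2q(Y)+b(Y)\le 2q(X)+b(X)=d(X).$$
If $Y$ contains $v_i$ for some $i$, then there is only one such index and $Y$ is disjoint from $\partial X$.
Hence $p(Y)=q(Y)=0$ and $b(Y)\le 6$, and~\eqref{eq-cut} gives $d(Y)<6$. This is impossible, as $v_i$ is exposed.

Therefore $Y$ contains none of $v_1,\ldots,v_\ell$, and~\eqref{eq-cut} gives $e(Y)<q(Y)$. In particular, $Y$ meets $\partial X$.
Let $W$ be the vertex set of the component of $D[X\setminus Y]$ containing $v_1$. Then
$$d(W)\le d(X\setminus Y)=d(X)-p(Y)-q(Y)+e(Y)<d(X),$$
so $W$ is $X$-small and thus disjoint from $\partial X$. Consequently, all edges with exactly one end in $W$ go to $Y$.
It follows that $Y\cup W$ is connected and $d(Y\cup W)=d(Y)-d(W)<d(X)$. But this $X$-small set contains $v_1$ and meets $\partial X$,
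which is a contradiction.
\end{proof}

To look for a scattered sequence, we need two subroutines. Both are standard, and we prove them only to keep the paper self-contained.
The first one is the enumeration of important cuts~\cite{marx,cll}.

\begin{lemma}\label{lemma-important}
Let $c\ge 0$ be a fixed integer. Given a multigraph $F$ and sets $S\subseteq X\subsetneq V(F)$ with $S$ connected,
we can in linear time list at most $4^c$ sets $B\subseteq X$ with $d(B)\le c$, so that every connected set $Y$ with
$S\subseteq Y\subseteq X$ and $d(Y)\le c$ is contained in one of them.
\end{lemma}
\begin{proof}
Let $\lambda$ be the minimum of $d(B)$ over $S\subseteq B\subseteq X$. With at most $c+1$ searches for an augmenting path,
we either find that $\lambda>c$ and list nothing, or find the unique maximal set attaining the minimum. Let $M$ be its component containing $S$,
so that $d(M)=\lambda$. By submodularity, $d(Y\cup M)\le d(Y)+d(M)-d(Y\cap M)\le d(Y)$, and so it suffices to consider the sets $Y\supseteq M$.

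If $\lambda=0$, then list just $M$. Otherwise, choose an edge $xy$ with $x\in M$ and $y\notin M$.
For the sets $Y$ avoiding $y$, recurse with $(F-xy,M,c-1)$ in place of $(F,S,c)$; here $\lambda$ drops by at most one.
For the sets containing $y$, if $y\in X$, recurse with $(F,M\cup\{y\},c)$; here $\lambda$ grows, by the choice of $M$.
The quantity $2c-\lambda$ is positive whenever we branch and decreases in both calls. Thus the recursion has depth at most $2c$.
\end{proof}

The second one is based on the method of Chiba and Nishizeki~\cite{cn} for listing 4-cycles.

\begin{lemma}\label{lemma-exposed}
The exposed vertices can be found in linear time.
\end{lemma}
\begin{proof}
By repeatedly removing a vertex of degree at most three, orient $H$ with all outdegrees at most three.
List the paths $xuy$ in which at least one edge is directed away from $u$; there are at most $6|E(H)|$ of them.
The sinks of an oriented 4-cycle are non-adjacent, and so every 4-cycle is the union of two listed paths with the same ends.
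Group the paths by their ends using radix sort, and in each group, join the first path with each of the others.
We obtain linearly many 4-cycles, and any other 4-cycle is the symmetric difference of two of them.
Hence their interiors cover all internal faces that are not exposed.

Number $V(D)$ in the preorder of a spanning tree rooted at $r$, so that each subtree is an interval.
A face lies inside a cycle exactly when its tree path to $r$ crosses the cycle an odd number of times.
The interior of a 4-cycle is therefore the symmetric difference of at most four subtrees, and we can write it as
a union of at most four intervals in constant time. One sweep through $V(D)$ finds the union of all these intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bip}]
We \emph{process} a non-empty set $X\subseteq V(D)\setminus\{r\}$ with $d(X)\le\ell$ as follows.
For $v\in X$, let $\mathcal{B}(v)$ be the list given by Lemma~\ref{lemma-important} for $F=D$, $S=\{v\}$ and $c=d(X)-1$.
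Compute $\mathcal{B}(v)$ for each $v\in\partial X$. Then, for $i=1,\ldots,\ell$, try to choose an exposed vertex $v_i\in X$
lying in none of the sets listed so far for $X$, and compute $\mathcal{B}(v_i)$.
\begin{itemize}
\item If all $\ell$ choices succeed, then $v_1,\ldots,v_\ell$ is scattered in $X$, since every $X$-small set containing a vertex $v$ lies
in a member of $\mathcal{B}(v)$. We declare $X$ to be \emph{final}.
\item Otherwise, the at most $2\ell\cdot 4^\ell$ listed sets cover all exposed vertices of $X$. We process each of them recursively.
\end{itemize}
We start with $X=V(D)\setminus\{r\}$. Since $d(X)$ decreases in each recursive call, the number of processed sets is bounded in terms of $\ell$,
and the total time is linear. The final sets cover all exposed vertices. Let $Z$ consist of the vertices of their scattered sequences;
the size of $Z$ is also bounded in terms of $\ell$.

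Suppose that a valid orientation exists. Apply Observation~\ref{obs-four} to every 4-cycle of $H$ in turn,
and then Lemma~\ref{lemma-scattered} to every final set in turn. Each vertex other than $r$ belongs to one of the reoriented sets,
and its excess is determined by the last of them. Hence there is a valid orientation in which the excess on $V(D)\setminus\{r\}$
is zero outside of $Z$ and at most $\ell$ in absolute value on $Z$.

The algorithm therefore goes through the boundedly many functions $b:V(D)\setminus\{r\}\to 6\mathbb{Z}\cap[-\ell,\ell]$ that vanish
outside of $Z$, and tests each one with the correct sum by Lemma~\ref{lemma-flow} for $X=V(D)\setminus\{r\}$.
It finds a valid orientation, and thus an extension of $\varphi$, whenever one exists.
\end{proof}

\section{Aligned precolorings}\label{sec-aligned}

Throughout this section, $G$ is a planar near-Eulerian-triangulation with the outer face bounded by a cycle $C$, and
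$\varphi$ is a 4-coloring of $C$. We say that $\varphi$ is \emph{aligned} if for some hue and some color, the vertices of $C$ of this hue are exactly
those of this color (there may be none). These are the single-hexagon colorings of~\cite{dmss}, described without reference to the grid.

\begin{corollary}\label{cor-aligned}
For a fixed integer $\ell$, if $C$ has length at most $\ell$ and $\varphi$ is aligned, then one can in linear time find a 4-coloring of $G$
extending $\varphi$ or decide that there is none.
\end{corollary}
\begin{proof}
We can assume that the hue and the color in question are both $0$. For each $v\in V(C)$ of hue $0$, let $x$ and $y$ be its neighbors on $C$.
Draw in the outer face a new path from $x$ to $y$, of length two if $\psi(x)=\psi(y)$ and of length three otherwise, and join its internal
vertices to $v$. Extend $\psi$ and $\varphi$ to the new vertices using non-zero values.
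We obtain a graph $G'$ whose outer cycle $C'$ has length at most $2\ell$ and avoids both hue $0$ and color $0$.
Adding a vertex of hue $0$ adjacent to all of $C'$ gives a 3-colored, and thus Eulerian, triangulation.
Hence $G'$ with the coloring of $C'$ is an instance of Theorem~\ref{thm-odd}.

If $\varphi$ extends to $G$, then the coloring of $C'$ extends to $G'$. Conversely, if the coloring of $C'$ extends to $G'$, then
Corollary~\ref{cor-reduce} and Theorem~\ref{thm-bip} yield an extension in which all vertices of hue $0$ have color $0$.
Its restriction to $G$ extends $\varphi$.
\end{proof}

Theorem~\ref{thm-five} now follows from the next lemma, which lets us reject the precolorings that are not aligned.

\begin{lemma}\label{lemma-five}
If $C$ has length at most five and $\varphi$ extends to a 4-coloring of $G$, then $\varphi$ is aligned.
\end{lemma}
\begin{proof}
Identify the colors with $\mathbb{Z}_2^2$ and fix an extension of $\varphi$. The \emph{type} of an edge is the sum of the colors of its ends,
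and its \emph{sign} when traversed from $u$ to $v$ is the integer $\pm 1$ congruent to $\psi(v)-\psi(u)$.
The edges of an internal face, traversed clockwise, have equal signs and three different types. Summing over the internal faces,
we see that the total sign of the edges of $C$ of a given type is the same for all three types.

Let $C=v_0v_1\ldots$ and $e_i=v_iv_{i+1}$, with cyclic indices. The claim is trivial if $C$ is a triangle.
Otherwise, up to symmetry, the hues along $C$ follow one of three patterns; below, $\sigma\in\{1,-1\}$.
\begin{itemize}
\item The hues are $a,b,a,b$. The signs alternate, so each type has total $0$, and $e_0$ has the type of $e_1$ or $e_3$.
Thus two opposite vertices have the same color, and $C$ misses both a hue and a color.
\item The hues are $a,b,a,c$. The signs are $\sigma,-\sigma,-\sigma,\sigma$, and each type has total $0$.
If $\varphi(v_0)=\varphi(v_2)$, then take the hue and the color of $v_0$. Otherwise, $e_0$ and $e_1$ have different types, and so $e_0$ has the type of $e_2$.
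Then $\varphi(v_1)+\varphi(v_3)=\varphi(v_0)+\varphi(v_2)\neq 0$, and we take the hue and the color of $v_1$.
\item The hues are $c,a,b,a,b$. The signs are $\sigma,\sigma,-\sigma,\sigma,\sigma$, and each type has total $\sigma$.
If the color of $v_0$ is not repeated on $C$, then take the hue and the color of $v_0$. Otherwise, by symmetry, $\varphi(v_0)=\varphi(v_2)$.
Then $e_0$ and $e_1$ have the same type, and $e_2$ must have this type too. Hence $\varphi(v_1)=\varphi(v_3)$,
and we take the hue and the color of $v_1$.\qedhere
\end{itemize}
\end{proof}

Let us remark that Lemma~\ref{lemma-five} fails for 6-cycles. Take a triangle colored $1$, $2$, $3$, and for each of its edges add outside of it
a vertex of color $0$ adjacent to both ends. The resulting coloring of the outer 6-cycle is not aligned.
In particular, our argument does not settle the conjecture of~\cite{dmss} that arbitrary precolorings of an outer face of bounded length
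can be handled in polynomial time.

\begin{thebibliography}{99}

\bibitem{cll}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55:1--13, 2009.

\bibitem{cn}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM J. Comput.}, 14:210--223, 1985.

\bibitem{dkt4}
Z.~Dvořák, D.~Král', and R.~Thomas.
Three-coloring triangle-free graphs on surfaces IV. Bounding face sizes of 4-critical graphs.
\emph{J. Combin. Theory Ser. B}, 150, 2021.

\bibitem{dkt6}
Z.~Dvořák, D.~Král', and R.~Thomas.
Three-coloring triangle-free graphs on surfaces VI. 3-colorability of quadrangulations.
\emph{J. Combin. Theory Ser. B}, 164, 2024.

\bibitem{dkt7}
Z.~Dvořák, D.~Král', and R.~Thomas.
Three-coloring triangle-free graphs on surfaces VII. A linear-time algorithm.
\emph{J. Combin. Theory Ser. B}, 152, 2022. arXiv:1601.01197.

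\bibitem{dl}
Z.~Dvořák and B.~Lidický.
3-coloring triangle-free planar graphs with a precolored 8-cycle.
\emph{J. Graph Theory}, 80, 2015. arXiv:1305.2467.

\bibitem{dmss}
Z.~Dvořák, B.~Moore, M.~Seifrtová, and R.~Šámal.
Precoloring extension in planar near-Eulerian-triangulations.
\emph{European J. Combin.}, 127:104138, 2025. arXiv:2312.13061.

\bibitem{feghali}
C.~Feghali.
Kempe equivalence of 4-critical planar graphs.
\emph{J. Graph Theory}, 103, 2023. arXiv:2101.04065.

\bibitem{fisk}
S.~Fisk.
Geometric coloring theory.
\emph{Adv. Math.}, 24:298--340, 1977.

\bibitem{hakimi}
S.~L. Hakimi.
On the degrees of the vertices of a directed graph.
\emph{J. Franklin Inst.}, 279:290--308, 1965.

\bibitem{heawood}
P.~J. Heawood.
On the four-colour map theorem.
\emph{Quart. J. Pure Appl. Math.}, 29:270--285, 1898.

\bibitem{marx}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoret. Comput. Sci.}, 351:394--406, 2006.

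\bibitem{tutte}
W.~T. Tutte.
A contribution to the theory of chromatic polynomials.
\emph{Canad. J. Math.}, 6:80--91, 1954.

\end{thebibliography}
\end{document}
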